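\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\abr}[1]{\left\langle #1 \right\rangle}
\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Explicit Salem Sets in $\RR^2$: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Hambrook's theorem on the Fourier decay of measures supported on the well-approximable complex numbers. It uses no divisor bound, no prime number theorem, and no division into frequency ranges. It also gives a stronger conclusion: the decay is a pure power at the critical exponent.
\end{abstract}

\section{Introduction}

\subsection{Basic Notation}

We regard $\RR^2$ as $\CC$ and $\ZZ^2$ as the ring of Gaussian integers, and we let $P$ be the set of all its prime elements. The modulus of $x=x_1+ix_2$ is $|x|$, and $|x|_\infty=\max\{|x_1|,|x_2|\}$. We put $\abr{x,y}=\operatorname{Re}(x\overline{y})$ and $e(t)=e^{2\pi i t}$. The Fourier transform of a finite measure is $\widehat{\mu}(\xi)=\int e(-\abr{\xi,x})\,d\mu(x)$, and similarly for an integrable function. Balls have positive radius. We write $X\lesssim Y$ if $X\le CY$, where $C$ depends only on the exponent $\tau$ and the bump function $\phi$ fixed below. Any further dependence is shown by a subscript.

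\subsection{Background}

The Fourier dimension $\dim_F A$ of a Borel set $A\subseteq\RR^d$ is the supremum of those $s\in[0,d]$ for which $|\xi|^{s/2}\widehat{\mu}(\xi)$ is bounded for some probability measure $\mu$ with compact support in $A$. It never exceeds the Hausdorff dimension $\dim_H A$ (see \cite{Mattila}). When the two agree, $A$ is a Salem set.

The early fractal examples, due to Salem \cite{Salem} and Kahane \cite{Kahane}, were random. Kaufman \cite{Kaufman} showed that the well-approximable real numbers give explicit examples; see \cite{Bluhm}, \cite{Wolff} for expositions. Hambrook \cite{Hambrook} carried Kaufman's method to the plane using the set
$$
E_\ast(\tau)=\{x\in\RR^2 : |qx-r|_\infty\le |q|_\infty^{-\tau}\text{ for infinitely many }(q,r)\in(\ZZ^2\setminus\{0\})\times\ZZ^2\}.
$$
His main result \cite[Theorem 1]{Hambrook} is that, for each closed ball $B$, some Borel probability measure $\mu$ with $\supp\mu\subseteq E_\ast(\tau)\cap B$ satisfies
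\begin{equation}\label{old}
|\widehat{\mu}(\xi)|\lesssim_B |\xi|_\infty^{-2/(1+\tau)}\exp(\ln|\xi|_\infty/\ln\ln|\xi|_\infty)\qquad\text{for }|\xi|_\infty>e.
\end{equation}
He also outlines a variant \cite[Theorem 3]{Hambrook} for the subset $E_\ast(P,\tau)$ obtained by requiring $q\in P$. There the exponential factor is reduced to $\ln|\xi|_\infty\ln\ln|\xi|_\infty$.

The method has since been extended to $\RR^d$ by Fraser and Hambrook \cite{FH} and to sets of matrices in \cite{CH}, \cite{HLW}. On the line, Fraser and Nguyen \cite{FN} refined it to obtain decay slightly faster than the critical power. Deterministic Salem sets of a different kind, which do not bear on $E_\ast(\tau)$, appear in \cite{LSX}, \cite{FWZ}.

\subsection{Statement of Results}

\begin{thm}\label{main}
Let $\tau>-1$ and let $B\subseteq\RR^2$ be a closed ball. There is a Borel probability measure $\mu$ with $\supp\mu\subseteq E_\ast(P,\tau)\cap B$ and
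$$
|\widehat{\mu}(\xi)|\lesssim_B(1+|\xi|)^{-2/(1+\tau)}\qquad\forall\xi\in\RR^2.
$$
\end{thm}

Since $E_\ast(P,\tau)\subseteq E_\ast(\tau)$, this gives \eqref{old} with the exponential factor deleted. Nothing is lost by assuming $\tau>-1$. For $\tau=-1$ the exponent is undefined. For $\tau<-1$ we have $E_\ast(\tau)=\RR^2$, and the right side of \eqref{old} is at least $1$, so any probability measure on $B$ will do.

\begin{thm}\label{salem}
For $\tau>-1$, both $E_\ast(\tau)$ and $E_\ast(P,\tau)$ are Salem sets of dimension $\min\{4/(1+\tau),2\}$.
\end{thm}

As in \cite{Kaufman} and \cite{Hambrook}, the measure is an infinite product of periodic functions $F$, each concentrated near fractions $r/q$. In \cite{Hambrook}, $F$ is an average over the $q$ in one dyadic annulus. Its Fourier coefficients are estimated by a divisor bound or by the prime number theorem for $\ZZ[i]$. They are also shown to vanish near the origin, except at the origin itself. These two facts are combined in a recursion lemma that treats three frequency regions separately, using a majorant slightly larger than the bound for the coefficients.

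Here we give each prime $q$ the weight $|q|^{-2}$ and let the total weight tend to infinity. Then \emph{all} the coefficients of $F-1$ are bounded by an arbitrarily small multiple of the critical power (Lemma \ref{coefficients}). This one estimate is enough, and the recursion lemma reduces to the triangle inequality. The only arithmetic needed is unique factorization.

The product construction and the use of primes are Kaufman's, and the passage to $\ZZ[i]$ is Hambrook's. The idea of weighting primes by the terms of a divergent series is due to Fraser and Nguyen \cite{FN}, whose argument on the line is the closest to ours. They keep the total weight between $1$ and $2$, split the coefficient sum into three ranges, and then prove a convolution stability lemma by cases. Divergence of a series also replaces the counting of denominators in \cite{CH}. The estimate in Section \ref{recursion} is a standard use of Peetre's inequality, and Denson \cite[Lemma 4.5]{Denson} uses a product estimate of the same type to construct Salem sets. What we add is the observation that a large total weight lets a single norm control the whole construction, together with the inequality \eqref{log}, which handles all prime divisors at once.

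Sections \ref{function}, \ref{recursion}, and \ref{measure} prove Theorem \ref{main}. Section \ref{dimension} deduces Theorem \ref{salem}. Section \ref{remark} is a comment on \cite{Hambrook} and is not used in the proofs.

\section{Proof of Theorem \ref{main}: The Function $F_Q$}\label{function}

Every $q\in P$ has $|q|\ge\sqrt2$ and has four associates. We need two consequences of unique factorization, the second by Euler's argument.

\begin{lemma}\label{arithmetic}
{\rm(a)} If $0\ne\ell\in\ZZ^2$, then $\sum_{q\in P,\ q\mid\ell}\ln|q|\le4\ln|\ell|$.

{\rm(b)} $\sum_{q\in P}|q|^{-2}=\infty$.
\end{lemma}

\begin{proof}
A product of pairwise non-associate prime divisors of $\ell$ divides $\ell$, which gives (a). For (b), every non-zero $\ell$ is a unit times a product of primes, and $(1-t)^{-1}\le e^{2t}$ for $0\le t\le1/2$. Hence
$$
\infty=\sum_{0\ne\ell\in\ZZ^2}|\ell|^{-2}\le4\prod_{q\in P}(1-|q|^{-2})^{-1}\le4\exp\Big(2\sum_{q\in P}|q|^{-2}\Big).\qedhere
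$$
\end{proof}

Put $a=2/(1+\tau)>0$. Choose a smooth $\phi\ge0$ on $\RR^2$ with integral $1$ and support in $\{|x|\le1/2\}$. For $q\in P$, Poisson summation and the identity $\abr{k,qx}=\abr{\overline{q}k,x}$ give
\begin{equation}\label{poisson}
\Phi_q(x):=|q|^{2\tau}\sum_{r\in\ZZ^2}\phi\big(|q|^{\tau}(qx-r)\big)
=\sum_{k\in\ZZ^2}\widehat{\phi}(|q|^{-\tau}k)\,e(\abr{\overline{q}k,x}),
\end{equation}
with absolute convergence. For a finite non-empty set $Q\subseteq P$, let
$$
S(Q)=\sum_{q\in Q}|q|^{-2},\qquad F_Q=\frac{1}{S(Q)}\sum_{q\in Q}|q|^{-2}\Phi_q.
$$
The function $F_Q$ is smooth and non-negative. It vanishes outside the union of the discs $|qx-r|\le\frac12|q|^{-\tau}$ with $(q,r)\in Q\times\ZZ^2$. This union is locally finite, hence closed. Also $\frac12|q|^{-\tau}\le|q|_\infty^{-\tau}$, because $1\le|q|/|q|_\infty\le\sqrt2$ and $\tau>-1$. Thus
\begin{equation}\label{support}
x\in\supp F_Q\ \Longrightarrow\ |qx-r|_\infty\le|q|_\infty^{-\tau}\text{ for some }(q,r)\in Q\times\ZZ^2.
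\end{equation}
Collecting the terms of \eqref{poisson} with $\overline{q}k=\ell$ and using $\widehat{\phi}(0)=1$, we obtain the absolutely convergent expansion
\begin{equation}\label{series}
F_Q(x)=1+\sum_{0\ne\ell\in\ZZ^2}c_\ell\,e(\abr{\ell,x}),\qquad
c_\ell=\frac{1}{S(Q)}\sum_{q\in Q,\ q\mid\overline{\ell}}|q|^{-2}\,\widehat{\phi}(|q|^{-\tau}\ell/\overline{q}).
\end{equation}

\begin{lemma}\label{coefficients}
Uniformly in $Q$ and $\ell\neq0$, we have $(1+|\ell|)^a|c_\ell|\lesssim1/S(Q)$.
\end{lemma}

\begin{proof}
If $|\ell|=1$, the sum defining $c_\ell$ is empty, so let $|\ell|>1$. Set $t_q=|\ell|/|q|^{1+\tau}$. This is the modulus of the point at which $\widehat{\phi}$ is evaluated in \eqref{series}, and $|\ell|^a|q|^{-2}=t_q^{a}$. Since $\ln t_q\le t_q$ and $\ln|q|\ge\ln\sqrt2$,
\begin{equation}\label{log}
\ln|\ell|=\ln t_q+(1+\tau)\ln|q|\lesssim(1+t_q)\ln|q|.
\end{equation}
Now use the bound $|\widehat{\phi}(\xi)|\lesssim(1+|\xi|)^{-a-1}$, then \eqref{log}, then Lemma \ref{arithmetic}(a):
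$$
S(Q)\,|\ell|^a|c_\ell|
\lesssim\sum_{q\in Q,\ q\mid\overline{\ell}}\frac{1}{1+t_q}
\lesssim\sum_{q\in Q,\ q\mid\overline{\ell}}\frac{\ln|q|}{\ln|\ell|}\le4.
$$
As $1+|\ell|\le2|\ell|$, the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{main}: The Recursive Step}\label{recursion}

For $f\in C_c^\infty(\RR^2)$, define the norm
$$
\|f\|=\sup_{\xi\in\RR^2}(1+|\xi|)^a|\widehat{f}(\xi)|<\infty.
$$

\begin{lemma}\label{step}
Given $\chi\in C_c^\infty(\RR^2)$ and $\delta,N>0$, there is a finite non-empty set $Q\subseteq\{q\in P:|q|>N\}$ with $\|\chi F_Q-\chi\|\le\delta$.
\end{lemma}

\begin{proof}
By \eqref{series}, the Fourier transform of $\chi F_Q-\chi$ is $\sum_{\ell\ne0}c_\ell\,\widehat{\chi}(\xi-\ell)$. Since $1+|\xi|\le(1+|\ell|)(1+|\xi-\ell|)$, Lemma \ref{coefficients} gives
$$
\|\chi F_Q-\chi\|\lesssim\frac{1}{S(Q)}\,\sup_{\xi\in\RR^2}\sum_{\ell\in\ZZ^2}(1+|\xi-\ell|)^a|\widehat{\chi}(\xi-\ell)|.
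$$
The supremum does not depend on $Q$. It is finite because each summand is $\lesssim_\chi(1+|\xi-\ell|)^{-3}$. By Lemma \ref{arithmetic}(b), we can make $S(Q)$ as large as we wish using only primes with $|q|>N$.
\end{proof}

\section{Proof of Theorem \ref{main}: The Limit Measure}\label{measure}

Start with a smooth $\chi_0\ge0$ of integral $1$ supported in $B$. For $k=1,2,\ldots$, Lemma \ref{step} provides $Q_k\subseteq\{q\in P:|q|>k\}$ such that
$$
\chi_k:=\chi_{k-1}F_{Q_k}\quad\text{satisfies}\quad\|\chi_k-\chi_{k-1}\|\le2^{-k-1}.
$$
Then $\chi_k\ge0$ and $\|\chi_k-\chi_0\|\le1/2$ for all $k$. Evaluating at $\xi=0$ shows $1/2\le\int\chi_k\le3/2$. The measures $\chi_k\,dx$ are supported in the compact set $B$, so a subsequence converges weakly to a positive measure $\nu$ on $B$ with $1/2\le\nu(B)\le3/2$. Along this subsequence $\widehat{\chi_k}\to\widehat{\nu}$ pointwise, whence
$$
|\widehat{\nu}(\xi)|\le\big(\|\chi_0\|+\tfrac12\big)(1+|\xi|)^{-a}\qquad\forall\xi\in\RR^2.
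$$
For $k\ge j$, the function $\chi_k$ vanishes outside the closed set $\supp F_{Q_j}$. So $\supp\nu\subseteq\supp F_{Q_j}$ for every $j$. By \eqref{support}, each $x\in\supp\nu$ satisfies $|qx-r|_\infty\le|q|_\infty^{-\tau}$ with $r\in\ZZ^2$ and arbitrarily large $q\in P$. That is, $\supp\nu\subseteq E_\ast(P,\tau)\cap B$. The measure $\mu=\nu/\nu(B)$ has all the properties claimed in Theorem \ref{main}. \qed

\section{Proof of Theorem \ref{salem}}\label{dimension}

By Theorem \ref{main}, both sets have Fourier dimension at least $\min\{2a,2\}$. It remains to show $\dim_H E_\ast(\tau)\le2a$, which is the usual covering argument.

Fix $R\geq 1$. For every $N\ge1$, the set $E_\ast(\tau)\cap\{|x|\le R\}$ is covered by discs with centers $r/q$ and radii $\lesssim|q|^{-1-\tau}$, where $|q|>N$. For each $q$, the number of these discs meeting $\{|x|\le R\}$ is $\lesssim_R|q|^2$. If $s>2a$, then $\sum_{|q|>N}|q|^{2-(1+\tau)s}\to0$ as $N\to\infty$. So the set has $s$-dimensional Hausdorff measure zero. Letting $R\to\infty$ finishes the proof. \qed

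\section{A Remark on the Divisor Bound}\label{remark}

It may seem that primes could be avoided by averaging over all denominators, as in the first argument of \cite{Hambrook}. That argument does not quite reach \eqref{old}. Lemma 7 of \cite{Hambrook} asserts that, for any $\zeta>\ln2$, every large $\ell\in\ZZ^2$ has at most $\exp(\zeta\ln|\ell|_\infty/\ln\ln|\ell|_\infty)$ Gaussian divisors, and it is applied with $\zeta<1$. However, let $\ell$ be the product of the first $n$ rational primes congruent to $1$ modulo $4$. Each of them splits, so $\ell$ has $4^{n+1}$ Gaussian divisors. The prime number theorem for progressions gives $n\sim\ln\ell/\ln\ln\ell$. The bound therefore fails for $\zeta<\ln4$, and $\ln4>1$.

The statement \eqref{old} is unaffected, since it also follows from the variant with primes outlined in \cite[Section 5]{Hambrook}. That variant uses the prime number theorem for $\ZZ[i]$, in place of which we needed only Lemma \ref{arithmetic}(b).

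\end{document}
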